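\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\let\o=\omega
\newcommand{\Qb}{\overline{\bf Q}}
\newcommand{\T}{{\bf T}}
\newcommand{\cyl}{\mathcal C}

\title{Transcendental values of the generating functions of quadrant walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generating functions of small-step walks in the quarter plane have been classified as functions. We classify them by their values. For algebraic weights and an algebraic value of the length variable, such a series takes algebraic values at all algebraic points only if it is an algebraic function. Among the $79$ unweighted models, this leaves Gessel's model and the three models of Kreweras type. For a non-singular model whose group is infinite on the kernel curve, the value is transcendental at almost every point of every algebraic orbit. Moreover, the probability of never leaving the quadrant is transcendental for all but finitely many of the drifts that this curve provides over a number field. These results cover the models that satisfy no algebraic differential equation.
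\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Main results}
A model of quadrant walks consists of a step set $\mathfrak S\subset\{-1,0,1\}^2\setminus\{(0,0)\}$, positive algebraic weights $d_{i,j}$ for $(i,j)\in\mathfrak S$, and a starting point $(a-1,b-1)\in{\bf N}^2$. Let $q(i,j;n)$ be the total weight of the walks of length $n$ that stay in ${\bf N}^2$ and end at $(i,j)$. Put
\[
Q(x,y;z)=\sum_{i,j,n\geq0}q(i,j;n)x^iy^jz^n,\qquad S(x,y)=\sum_{(i,j)\in\mathfrak S}d_{i,j}x^iy^j .
\]
The model is \emph{non-singular} if $(0,0)$ is interior to the convex hull of $\mathfrak S$. It is \emph{singular} if $\mathfrak S$ consists of $(1,-1)$, $(-1,1)$ and at least one step with $i+j>0$. All our models are of one of these two kinds. The $79$ unweighted models of \cite{BMM}, which start at the origin, comprise $74$ of the first kind and $5$ of the second.

The generating function (GF) of Gessel walks is algebraic \cite{BK,BKR}. Its values at algebraic points are therefore algebraic numbers. For a transcendental GF no conclusion about values follows, and we are led to two questions.
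\begin{enumerate}[label={\rm(\Alph*)},ref={\rm(\Alph*)}]
\item\label{A} For which models does $Q$ take algebraic values at all algebraic points?
\item\label{B} When is the probability of staying forever in ${\bf N}^2$ an algebraic number?
\end{enumerate}

Fix an \emph{algebraic} number $z>0$ for which $\mathcal D=\{(\rho,\sigma)\in{\bf R}_{>0}^2: zS(\rho,\sigma)<1\}$ is non-empty. Comparison with unconstrained walks shows that $Q(x,y)=Q(x,y;z)$ converges on
\[
\mathcal W=\{(x,y)\in{\bf C}^2: |x|<\rho,\ |y|<\sigma\text{ for some }(\rho,\sigma)\in\mathcal D\}.
\]
The kernel $K(x,y)=xy(zS(x,y)-1)$ defines a curve $\T\subset{\bf P}^1\times{\bf P}^1$. Let $\xi$ (resp.\ $\eta$) be the involution of $\T$ that exchanges the two points with the same $x$ (resp.\ $y$), and let $m=x^ay^b$. If $\eta\xi$ has finite order $\ell$ on $\T$, the \emph{orbit sum} is the function
\[
\mathcal O=\sum_{n=0}^{\ell-1}\bigl(m\circ(\eta\xi)^n-m\circ\xi(\eta\xi)^n\bigr)
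\]
on $\T$. Our first theorem solves Problem~\ref{A}.

\begin{thm}\label{main}
The following conditions are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item $Q(x,0)$ is an algebraic number for every algebraic $x$ close to $0$;
\item the function $Q(x,y)$ is algebraic over $\Qb(x,y)$;
\item the model is non-singular, $\eta\xi$ has finite order on $\T$, and $\mathcal O=0$.
\end{enumerate}
If they fail for a non-singular model, the algebraic points at which $Q$ takes a transcendental value are dense in $\mathcal W$.
\end{thm}

\begin{cor}\label{cor79}
Exactly four of the $79$ unweighted models have a GF with algebraic values at all algebraic points $(x,y,z)$ near the origin: the Gessel, Kreweras, reverse Kreweras and double Kreweras models. For each of the other $75$, condition {\rm(i)} fails for all but finitely many rational $z\in(0,1/|\mathfrak S|)$.
\end{cor}

When $\eta\xi$ has infinite order, algebraic values are rare.

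\begin{thm}\label{orbit}
Let the model be non-singular, and let $\eta\xi$ have infinite order on $\T$. Take any algebraic point $(x_0,y_0)\in\T$ and any algebraic $y$ with $(x_0,y)\in\mathcal W$. Put $(x_n,y_n)=(\eta\xi)^n(x_0,y_0)$. The integers $n\geq0$ with $(x_n,y)\in\mathcal W$ have positive lower density, and those among them for which $Q(x_n,y)$ is algebraic have density zero.
\end{thm}

As an example, take $S=x+y+xy+1/(xy)$ and $z=1/4$. Let $(s_n)_{n\geq0}=1,1,1,1,2,3,7,23,\ldots$ be the Somos-4 sequence, defined by $s_{n+2}s_{n-2}=s_{n+1}s_{n-1}+s_n^2$. The numbers
\[
t_n=\frac{s_n^2}{s_{n-1}s_{n+1}}=1,\ 1,\ \tfrac12,\ \tfrac43,\ \tfrac9{14},\ \tfrac{49}{69},\ \ldots
\]
satisfy $t_{n-1}t_{n+1}t_n(1+t_n)=1$. Hence $(t_{n+1},t_n)$ lies on the boundary of $\mathcal D$, and $\eta\xi$ maps it to $(t_{n+3},t_{n+2})$. These orbits are infinite, because the $s_n$ are unbounded integers and consecutive ones are coprime \cite{Gale}. So $Q(t_n,0;1/4)$ is transcendental for a set of $n$ of density one.

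We turn to Problem~\ref{B}. Let $\mathcal A$ be the arc of $\T$ where $x,y,\partial_xS,\partial_yS$ are all positive. Each $(x,y)\in\mathcal A$ defines a random walk with transition probabilities $zd_{i,j}x^iy^j$, whose drift has positive coordinates. Let $P(x,y)$ be the probability that this walk, started at $(a-1,b-1)$, never leaves ${\bf N}^2$.

\begin{thm}\label{escape}
Let the model be non-singular. If $\eta\xi$ has finite order on $\T$, then $P$ is algebraic at every algebraic point of $\mathcal A$. Otherwise, for every number field ${\bf K}$, the number $P(x,y)$ is transcendental at all but finitely many points of $\mathcal A$ with coordinates in ${\bf K}$.
\end{thm}

\subsection*{Context of the problem}
A transcendental function may take algebraic values at all algebraic points \cite{St}, so results on values need additional structure. Usually this is a differential equation, as in the methods of Siegel and Schneider, or an equation of Mahler type. Most quadrant GFs satisfy no algebraic differential equation. They satisfy a first-order difference equation over an elliptic curve, which makes them elliptic analogues of $\Gamma'/\Gamma$.

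\subsection*{Existing results in the literature}
Bousquet-M\'elou and Mishna \cite{BMM} found that $23$ of the $79$ models have a finite group, and that the orbit sum vanishes for exactly the four models of Corollary~\ref{cor79}. These four GFs are algebraic \cite{BMM,BK}. Bostan, Kurkova and Raschel \cite{BKR} explained Gessel's case by writing the GF in terms of Weierstrass zeta functions. Their article is our starting point. For non-singular models with an infinite group, the GF is not D-finite \cite{KR,BRS}. Nine of the $56$ models with an infinite group are differentially algebraic \cite{BBR}, and the others are not \cite{DHRS,DHRS2}. Weighted models are treated in \cite{DR,DER}.

All these results concern functions. In particular, the link between (ii) and (iii) in Theorem~\ref{main} is known in substance \cite{FIM,KR,DR}. What is new is that (i) implies them. We know of no earlier transcendence result for values attached to a non-singular model with an infinite group.

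Lecouvey and Raschel \cite{LR} expressed the minimal positive harmonic functions through an elliptic conformal gluing function. Hoang and Raschel \cite{HR} used this to study $P$ for small drifts. For singular models, Hoang, Raschel and Tarrago \cite{HRT} wrote $P$ as a series, which in one case involves Fibonacci numbers. Reciprocal sums of Fibonacci numbers were proved transcendental by modular methods in \cite{DNNS}, and our treatment of the singular case is close in spirit.

\subsection*{Outline of the method and of the article}
We write $\T={\bf C}/(\o_1{\bf Z}+\o_2{\bf Z})$, so that $\eta\xi$ becomes a translation by some $\o_3$.
\begin{enumerate}[label={\rm(\Roman*)}]
\item The function $K(x,0)Q(x,0)$ lifts to an $\o_1$-periodic meromorphic function $r_x$ whose principal parts have algebraic coefficients (Section~\ref{sec:cont}).
\item The difference between two branches of the GF is elliptic for a \emph{second} lattice, $\o_1{\bf Z}+\o_3{\bf Z}$. The two lattices share a period. By a theorem of Schneider, the second one has a transcendental invariant unless $\eta\xi$ has finite order.
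\item We regard this invariant as a variable over $\Qb$. The Lang--N\'eron theorem then shows that the difference of two branches is algebraic at only finitely many points of any finitely generated group. Steps (II) and (III) occupy Section~\ref{sec:second}.
\item Along an orbit of $\eta\xi$, two values of $K(x,0)Q(x,0)$ differ by an algebraic number and a difference of branches. This leads to the solutions of Problems~\ref{A} and~\ref{B} (Sections~\ref{sec:A} and~\ref{sec:B}).
\end{enumerate}
The classical theorems that we use are stated as \ref{P1}--\ref{P6} in Appendix~\ref{app}.

\section{Continuation of the generating functions to a cylinder}\label{sec:cont}

\subsection*{Roadmap}
The construction in this section goes back to Malyshev; see \cite{FIM,KR,DR}. We give proofs because we allow any starting point and need the field of definition of the principal parts. The model is non-singular unless stated otherwise. With $c=K(0,0)Q(0,0)$, decomposing a walk by its last step gives, on $\mathcal W$,
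\begin{equation}\label{fe}
K(x,y)Q(x,y)=K(x,0)Q(x,0)+K(0,y)Q(0,y)-c-x^ay^b .
\end{equation}

\subsection*{The oval and the curve $\T$}
In logarithmic coordinates, $S$ is strictly convex and tends to infinity. So the boundary $O$ of $\mathcal D$ is a smooth closed curve, strictly convex in those coordinates. Let $x_+$ and $y_+$ be the maxima of $x$ and $y$ on $O$.

Fix $(\rho,\sigma)\in\mathcal D$. We have $|zS|<1$ when $|x|=\rho$ and $|y|=\sigma$. By Rouch\'e's theorem, for $|x|=\rho$ the polynomial $K(x,\cdot)$ has exactly one root with $|y|\leq\sigma$. This root is simple and satisfies $|y|<\sigma$. The same holds with $x$ and $y$ exchanged. Hence
\[
\gamma=\T\cap\{|x|=\rho,\ |y|<\sigma\},\qquad \gamma'=\T\cap\{|y|=\sigma,\ |x|<\rho\}
\]
are simple closed curves. The curves $\gamma$ and $O$ lie in the smooth locus of $\T$. They meet exactly once, and transversally, since $x$ is a local coordinate at that point. The component of $\T$ containing them therefore has positive genus. As $\T$ has bidegree $(2,2)$, it is smooth, irreducible and of genus one.

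\subsection*{Uniformization}
The differential $d\o=-dx/\partial_yK$ is holomorphic on $\T$ and defined over $\Qb$. It is positive along $O$, oriented counterclockwise. We integrate it from the leftmost point of $O$, which is algebraic. This identifies $\T$ with ${\bf C}/\Lambda$, where
\[
\Lambda=\o_1{\bf Z}+\o_2{\bf Z},\qquad \o_1=\int_\gamma d\o\notin{\bf R},\qquad \o_2=\int_O d\o>0 .
\]
Let $\o_3/2\in(0,\o_2)$ correspond to the lowest point of $O$. The leftmost point is fixed by $\xi$ and the lowest point by $\eta$, so
\[
\xi\o=-\o,\qquad \eta\o=\o_3-\o,\qquad \eta\xi\o=\o+\o_3 .
\]
The rightmost and highest points of $O$ are then $\o_2/2$ and $(\o_2+\o_3)/2$. It follows that $0<\o_3<\o_2$, and that $\mathcal A$ is the interval $(\o_2/2,(\o_2+\o_3)/2)$. The order of $\eta\xi$ is finite exactly when $\o_3/\o_2\in{\bf Q}$. We let $\xi$ and $\eta$ act by the same formulas on the cylinder $\cyl={\bf C}/\o_1{\bf Z}$.

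Call a lattice \emph{algebraic} if its invariants $g_2,g_3$ are algebraic. By our choice of $d\o$, the lattice $\Lambda$ is algebraic. An \emph{algebraic point} of ${\bf C}$ or $\cyl$ is one lying over $\T(\Qb)$. A meromorphic function has \emph{algebraic principal parts} if its poles are algebraic points and its principal parts, in the variable $\o$, have algebraic coefficients. By \ref{P1}, every function in $\Qb(\T)$ has this property.

\subsection*{Lifting and continuation of the GFs}
The four curves $\xi\gamma,\gamma',\gamma,\eta\gamma'$ are pairwise disjoint. Together they form the subset of $\T$ where $|x|=\rho$ or $|y|=\sigma$. Each crosses $O$ once, respectively above, to the left of, below and to the right of $(\rho,\sigma)$. They therefore cut $\T$ into four annuli, one for each pair of signs of $|x|-\rho$ and $|y|-\sigma$.

The arcs $\{x\leq\rho\}$ and $\{y\leq\sigma\}$ of $O$ are intervals $[-u,u]$ and $[v,\o_3-v]$. Since $x(v)<\rho$, $y(u)<\sigma$ and $0<\o_3<\o_2$, we have $-u<v<u<\o_3-v$. Lift $\gamma$ and $\gamma'$ to closed curves on $\cyl$ through $u$ and $v$, and write $[\alpha,\beta]$ for the closed annulus between two curves on $\cyl$. Then $[\xi\gamma,\gamma]$ projects bijectively onto $\{|x|\leq\rho\}$, and $[\gamma',\eta\gamma']$ onto $\{|y|\leq\sigma\}$.

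Letting $\rho$ increase to $x_+$, we obtain a connected lift $\Delta_x$ of $\{|x|<x_+\}$. It contains the real interval $|\o|<\o_2/2$. It is relatively compact in $\cyl$, because it avoids $\gamma\pm\o_2$. In the same way we obtain a lift $\Delta_y$ of $\{|y|<y_+\}$, containing the real interval $|\o-\o_3/2|<\o_2/2$. Define holomorphic functions by
\[
r_x=K(x,0)Q(x,0)\ \text{ on }\Delta_x,\qquad r_y=K(0,y)Q(0,y)\ \text{ on }\Delta_y .
\]

\begin{lem}\label{cont}
The functions $r_x$ and $r_y$ extend meromorphically to $\cyl$, with algebraic principal parts. They satisfy
\begin{gather}
r_x+r_y=m+c,\qquad r_x\circ\xi=r_x,\qquad r_y\circ\eta=r_y,\label{sym}\\
r_x(\o+\o_3)=r_x(\o)+f(\o),\quad\text{where } f(\o)=m(\o+\o_3)-m(-\o)\in\Qb(\T).\label{shift}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{fe}, the identity $r_x+r_y=m+c$ holds on $[\gamma',\gamma]$. It extends both functions to $[\xi\gamma,\eta\gamma']$.

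Suppose that both functions are meromorphic near an annulus $U$. Suppose also that $U$ extends, on one side only, a $\xi$-stable annulus $V$ on which $r_x$ is $\xi$-invariant. Then $U\cap\xi U=V$. So $r_x$ extends to $U\cup\xi U$ by symmetry, and $r_y$ extends by the identity. The same applies to $\eta$ and $r_y$.

We first take $V=[\xi\gamma,\gamma]$ and reach the $\xi$-stable annulus $U_1=[\xi\eta\gamma',\eta\gamma']$. This extends the $\eta$-stable annulus $[\gamma',\eta\gamma']$ on one side only, so we reach $U_2=U_1\cup\eta U_1$. This in turn extends $U_1$ on one side only, and so on. Each boundary moves outwards by $\o_3$ every two steps, so these annuli exhaust $\cyl$.

At every step, new principal parts come from old ones by a reflection, or from those of $m$. They are therefore algebraic. Finally \eqref{sym} gives $r_y(\o+\o_3)=r_y(-\o)=m(-\o)+c-r_x(\o)$, which yields \eqref{shift}.
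\end{proof}

\section{A second elliptic curve and its arithmetic}\label{sec:second}

\subsection*{Statements of results}
Put
\[
\Lambda^*=\o_1{\bf Z}+\o_3{\bf Z},\qquad A(\o)=r_x(\o)-r_x(\o-\o_2).
\]
The lattice $\Lambda^*$ is that of the conformal gluing function used in \cite{FIM,LR,HR}.

\begin{prop}\label{propA}
The function $A$ is non-constant and $\Lambda^*$-elliptic, with algebraic principal parts. It satisfies $A(\o_2-\o)=-A(\o)$, and $A=mP$ on the interval $\mathcal A$.
\end{prop}

The next statement does not involve walks.

\begin{prop}\label{rigid}
Let $\Lambda_0$ be a lattice that is not algebraic. Let $F$ be a $\Lambda_0$-elliptic function having a pole at which the leading Laurent coefficient is algebraic. Then $F$ takes algebraic values at only finitely many points of any finitely generated subgroup $\Gamma$ of ${\bf C}/\Lambda_0$.
\end{prop}

\subsection*{A preliminary result}
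The following lemma lets us apply Proposition~\ref{rigid} to $\Lambda^*$.

\begin{lem}\label{schneider}
If $\o_3/\o_2\notin{\bf Q}$, then $\Lambda^*$ is not algebraic.
\end{lem}

\begin{proof}
Since $\Lambda\cap{\bf R}=\o_2{\bf Z}$, the lattices $\Lambda$ and $\Lambda^*$ are not commensurable. The point $\o_1/2$ is a half-period of both, so the value of each Weierstrass function there is a root of its cubic $4X^3-g_2X-g_3$. If $\Lambda^*$ were algebraic, both values would be algebraic. This contradicts \ref{P3}.
\end{proof}

\subsection*{Proofs of Propositions \ref{propA} and \ref{rigid}}

\begin{proof}[Proof of Proposition \ref{propA}]
Since $f$ is $\o_2$-periodic, \eqref{shift} shows that $A$ is $\o_3$-periodic. The statement on principal parts comes from Lemma~\ref{cont}, and the antisymmetry from the evenness of $r_x$.

Let $\o\in\mathcal A$ have coordinates $(x,y)$. For the associated random walk, the probability of a path of length $n$ and displacement $(i,j)$ is its weight times $z^nx^iy^j$. Sum this over the paths that leave ${\bf N}^2$ for the first time at their last step. Exits through the bottom contribute $K(x,0)Q(x,0)/m$, and exits through the left side contribute $K(0,y)Q(0,y)/m$. Exits through the corner are counted twice and contribute $c/m$. Hence
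\begin{equation}\label{exit}
m\,(1-P)=K(x,0)Q(x,0)+K(0,y)Q(0,y)-c .
\end{equation}
Here $\o-\o_2\in\Delta_x$ and $\o\in\Delta_y$. The right-hand side is thus $r_x(\o-\o_2)+r_y(\o)-c$, which equals $m(\o)-A(\o)$ by \eqref{sym}. So $A=mP$.

The set $\mathfrak S$ contains one of $(1,0),(0,1),(1,1)$. It also contains a step with $i=1$ and a step with $j=1$. The walk can therefore reach points arbitrarily far from both axes without leaving ${\bf N}^2$. By the strong law of large numbers, $P>0$. Thus $A$ is not zero, and being antisymmetric it is not constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
Let $E$ be the Weierstrass cubic of $\Lambda_0$. Choose a finitely generated extension $L\subset{\bf C}$ of $\Qb$ over which $E$, $F$ and the points of $\Gamma$ are defined. Let $Z=\{w\in\Gamma:F(w)\in\Qb\}$, and suppose that $Z$ is infinite.

We use heights relative to the function field $L/\Qb$. Constants have height zero and $F:E\to{\bf P}^1$ is a finite morphism, so $Z$ has bounded height. By \ref{P5} there are an elliptic curve $B$ over $\Qb$, an isogeny $\tau:B\to E$ over $L$, and a point $w_0$, such that $Z\cap(w_0+\tau B(\Qb))$ is infinite.

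The function $G(p)=F(w_0+\tau p)$ on $B$ takes algebraic values at infinitely many points of $B(\Qb)$. For every automorphism $s$ of ${\bf C}$ over $\Qb$, the function $G^s-G$ has infinitely many zeros and so vanishes. Hence $G\in\Qb(B)$.

Write $B={\bf C}/\Lambda_B$ with $\Lambda_B$ algebraic. Then $\tau$ is multiplication by some $\lambda\neq0$. Let the given pole of $F$ have order $e\geq1$ and leading coefficient $\kappa\in\Qb^\times$. Then $G$ has a pole with leading coefficient $\kappa\lambda^{-e}$, and this number is algebraic by \ref{P1}. So $\lambda$ is algebraic, and hence so is the lattice $\lambda\Lambda_B$. This lattice has finite index in $\Lambda_0$. By \ref{P1}, $\Lambda_0$ is algebraic, a contradiction.
\end{proof}

\section{Values of the generating function (Problem \ref{A})}\label{sec:A}

\subsection*{Roadmap of the proof}
We treat in turn the non-singular models with $\eta\xi$ of infinite order, those with $\eta\xi$ of finite order, and the singular models. In the first two cases we use the following consequence of \eqref{fe}. Fix an algebraic $y$ with $|y|<y_+$, and put $c_y=c-K(0,y)Q(0,y)$. If $\o\in\Delta_x$ is an algebraic point with $(x(\o),y)\in\mathcal W$, then
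\begin{equation}\label{coset}
Q(x(\o),y)\in\Qb\quad\Longrightarrow\quad r_x(\o)\in c_y+\Qb .
\end{equation}

\subsection*{Infinite order}

\begin{proof}[Proof of Theorem \ref{orbit}]
Let $\o\in\cyl$ lie over $(x_0,y_0)$. The numbers $n\o_3$ are equidistributed modulo $\o_2$. So $x_n$ lies in any given neighborhood of $x_0$ for a set of $n$ of positive lower density. This proves the first assertion.

For $d\geq1$ put
\[
A_d(w)=r_x(w)-r_x(w-d\o_2)=\sum_{j=0}^{d-1}A(w-j\o_2).
\]
This function is $\Lambda^*$-elliptic with algebraic principal parts. If it were constant, $A$ would have the incommensurable real periods $d\o_2$ and $\o_3$, contrary to Proposition~\ref{propA}. So $A_d$ has a pole. The points $\o-k\o_2$, $k\in{\bf Z}$, are distinct modulo $\Lambda^*$ and lie in a group with two generators. By Lemma~\ref{schneider} and Proposition~\ref{rigid},
\begin{equation}\label{finite}
\text{for each }d\geq1,\quad A_d(\o-k\o_2)\in\Qb\ \text{ for only finitely many }k\in{\bf Z}.
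\end{equation}

The points $\o+n\o_3$ are distinct on $\T$. So there is $n_0$ such that $f(\o+n\o_3)$ is finite, and hence algebraic, for all $n\geq n_0$. Let $\mathcal N$ be the set of $n\geq n_0$ with $(x_n,y)\in\mathcal W$ and $Q(x_n,y)\in\Qb$. For $n\in\mathcal N$ we have $|x_n|<x_+$, so there is an integer $k(n)$ with
\[
w_n=\o+n\o_3-k(n)\o_2\in\Delta_x .
\]
Since $\Delta_x$ is relatively compact, $k(n)=n\o_3/\o_2+O(1)$.

Suppose that $n,n'\in\mathcal N$ and $k(n')=k(n)+d$ with $d\geq1$. By \eqref{shift},
\[
r_x(w_n)-r_x(w_{n'})\equiv A_d(\o-k(n)\o_2)\pmod{\Qb}.
\]
The left-hand side is algebraic by \eqref{coset}. In view of \eqref{finite}, each $d$ occurs only finitely often as a difference of two elements of $k(\mathcal N)$. So $k(\mathcal N)$ is finite or its gaps tend to infinity, and it has density zero. Since $k(n)=n\o_3/\o_2+O(1)$, the set $\mathcal N$ has density zero as well.
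\end{proof}

This proof produces transcendental values at algebraic points arbitrarily close to $(x_0,y)$. Since $(x_0,y)$ can be any algebraic point of $\mathcal W$, such points are dense in $\mathcal W$, and also in its slice $y=0$.

\subsection*{Finite order}
Let $\o_3/\o_2=k/\ell$ in lowest terms, and put $\Omega=k\o_2=\ell\o_3$. The lattice $\Lambda_k=\o_1{\bf Z}+\Omega{\bf Z}$ is algebraic by \ref{P1}. Let $\wp,\zeta$ be its Weierstrass functions and let ${\bf F}=\Qb(\wp,\wp')$, a finite extension of $\Qb(\T)$. Iterating \eqref{shift} gives
\begin{equation}\label{os}
r_x(\o+\Omega)=r_x(\o)+\mathcal O(\o).
\end{equation}
The next lemma is the argument given for Gessel's model in \cite{BKR}.

\begin{lem}\label{zero}
If $\mathcal O=0$, then $Q(x,y)$ is algebraic over $\Qb(x,y)$.
\end{lem}

\begin{proof}
By \eqref{os} and Lemma~\ref{cont}, $r_x$ is $\Lambda_k$-elliptic with algebraic principal parts. So $r_x\in{\bf F}+{\bf C}$ by \ref{P1}. It takes the value $c$ at a point of $\Delta_x$ where $x=0$, and hence $r_x-c\in{\bf F}$. Then $r_y=m-(r_x-c)\in{\bf F}$. Evaluating $r_y$ at a point of $\Delta_y$ where $y=0$ gives $c\in\Qb$. Thus $r_x,r_y\in{\bf F}$, and we conclude by \eqref{fe}.
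\end{proof}

\begin{lem}\label{nonzero}
If $\mathcal O\neq0$, then for each $c'\in{\bf C}$ the algebraic points $\o$ with $r_x(\o)\notin c'+\Qb$ are dense in $\Delta_x$.
\end{lem}

\begin{proof}
Let $h_1,h_2$ be the quasi-periods of $\zeta$ attached to $\o_1,\Omega$. Put
\[
\psi(\o)=\frac{\o_1\zeta(\o)-h_1\o}{\o_1h_2-h_1\Omega},\qquad \theta=\frac{\o_1}{\o_1h_2-h_1\Omega}=\pm\frac{\o_1}{2\pi i}.
\]
The number $\theta$ is transcendental by \ref{P3}. The function $\psi$ is $\o_1$-periodic, and $\psi(\o+\Omega)=\psi(\o)+1$. As in \cite{FIM,KR}, it follows from \eqref{os} that $r_x-\mathcal O\psi$ is $\Lambda_k$-elliptic. Its poles are algebraic points. By \ref{P1} we can write
\[
r_x-c'=\sum_j c_jR_j+\mathcal O\psi,\qquad c_j\in{\bf C},\quad R_j\in{\bf F}.
\]

Let $\o=\alpha\o_1+\beta\Omega$ with $\alpha,\beta\in{\bf Q}$, and assume that $\o$ is not a pole of $\zeta$, of $\mathcal O$ or of any $R_j$. This is an algebraic point. We have $\psi(\o)=\beta+\theta\,(\zeta(\o)-\alpha h_1-\beta h_2)$, and the expression in parentheses is algebraic by \ref{P2}. Choose a $\Qb$-linear map $\varphi:{\bf C}\to\Qb$ with $\varphi(1)=0$ and $\varphi(\theta)=1$. Then $\varphi(r_x(\o)-c')=G_\alpha(\o)$, where
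\[
G_\alpha(w)=\sum_j\varphi(c_j)R_j(w)+\mathcal O(w)\Bigl(\zeta(w)-\alpha h_1-\frac{w-\alpha\o_1}{\Omega}\,h_2\Bigr).
\]
The meromorphic function $G_\alpha$ is not zero, because
\[
G_\alpha(w+\o_1)-G_\alpha(w)=(h_1-\o_1h_2/\Omega)\,\mathcal O(w).
\]
If $r_x(\o)-c'$ is algebraic, then $G_\alpha(\o)=0$. For each rational $\alpha$, this happens for only finitely many $\beta$ in any bounded interval. The remaining points $\alpha\o_1+\beta\Omega$ are dense.
\end{proof}

\subsection*{Singular models}
Here the theorem of Barr\'e-Sirieix, Diaz, Gramain and Philibert replaces that of Schneider.

\begin{lem}\label{sing}
For a singular model there are algebraic numbers $x$, arbitrarily close to $0$, for which $Q(x,0)$ is transcendental.
\end{lem}

\begin{proof}
Equation \eqref{fe} holds with $c=0$. Since $\mathcal D\neq\emptyset$, the equation $z(d_{1,-1}/\mu+d_{-1,1}\mu)=1$ has two positive roots $\mu_-<\mu_+$. For $\mu_-<\mu<\mu_+$, the ray $y=\mu x$, $x>0$, contains exactly one point where $zS=1$. These points form an arc $O$, along which $\nabla S\neq0$, and which tends to the origin at both ends.

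In the coordinates $X=1/x$, $Y=1/y$, the set $\T\setminus\{(0,0)\}$ is the affine conic
\[
z\bigl(d_{1,1}+d_{1,0}Y+d_{0,1}X+d_{1,-1}Y^2+d_{-1,1}X^2\bigr)=XY,
\]
where absent steps have weight $0$. The connected arc $O$ lies in its smooth locus and goes to infinity in two non-parallel directions. So the conic is not a pair of lines. It is a hyperbola, and $O$ is one of its branches.

Choose a coordinate $t$ over $\Qb$ that identifies the conic with ${\bf C}^\times$, and $O$ with $t>0$, such that $t=1$ at the maximum of $x$ on $O$. Both involutions exchange $t=0$ and $t=\infty$, where $x=y=0$. Hence $\xi t=1/t$ and $\eta t=\nu/t$, where $t=\sqrt\nu\neq1$ is the maximum of $y$ on $O$. The number $\nu$ is algebraic, and after replacing $t$ by $1/t$ we may assume $\nu>1$. Put
\[
t=e^\o,\qquad \o_3=\log\nu,\qquad \Lambda^*=2\pi i{\bf Z}+\o_3{\bf Z}.
\]
By \ref{P4}, $\Lambda^*$ is not algebraic. Functions in $\Qb(t)$ have algebraic Laurent coefficients in $\o$ wherever $t$ is algebraic. We define $f$ as in \eqref{shift}. It has no real pole.

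Let $r_-$ and $r_+$ denote the function $K(x,0)Q(x,0)$ for $\operatorname{Re}\o$ near $-\infty$ and near $+\infty$, respectively. Evaluate \eqref{fe} at $\o+\o_3$ and at $-\o$, which have the same $y$, and subtract. This shows that both $r_-$ and $r_+$ satisfy \eqref{shift}. They therefore extend meromorphically to ${\bf C}$, with algebraic principal parts and no real pole. The function $A=r_--r_+$ is $\Lambda^*$-elliptic. It is odd, since $r_+(\o)=r_-(-\o)$.

By continuation along $O$, the series $K(x,0)Q(x,0)$ equals $r_+(\o)$ for real $\o>0$. Likewise $K(0,y)Q(0,y)$ equals $m(\o)-r_-(\o)$ for real $\o<\o_3/2$. The interval $(0,\o_3/2)$ is the arc $\mathcal A$. The proofs of \eqref{exit} and of $P>0$ apply unchanged, and give $A=mP>0$ there. So $A$ is not constant.

Take a positive algebraic number multiplicatively independent of $\nu$, and apply Proposition~\ref{rigid} to the infinite subgroup of ${\bf C}/\Lambda^*$ generated by its logarithm. We obtain a real $\o$ with $e^\o$ algebraic and $A(\o)$ transcendental. Then $r_-(\o)$ or $r_+(\o)$ is transcendental. By \eqref{shift}, so is $r_-(\o-n\o_3)$ for all $n$, or $r_+(\o+n\o_3)$ for all $n$. For large $n$ these are values of $K(x,0)Q(x,0)$ at algebraic numbers $x$ tending to $0$.
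\end{proof}

\subsection*{Completing the classification}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma~\ref{zero} shows that (iii) implies (ii). If (ii) holds, then $Q(x,0)$ is algebraic over $\Qb(x)$, which gives (i).

Suppose that (iii) fails. If the model is singular, (i) fails by Lemma~\ref{sing}. If it is non-singular and $\eta\xi$ has infinite order, we use the remark after the proof of Theorem~\ref{orbit}. If $\eta\xi$ has finite order and $\mathcal O\neq0$, we combine \eqref{coset} with Lemma~\ref{nonzero} for $c'=c_y$. In both non-singular cases we obtain the density statement, and the choice $y=0$ shows that (i) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor79}]
The four listed models have algebraic GFs \cite{BMM,BK}. For each of the others, it suffices to show that (iii) holds for only finitely many rational $z$. For the five singular models it never holds.

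For $19$ models the group is finite, and the orbit sum of \cite{BMM} is a non-zero rational function of $x$ and $y$. Its restriction to $\T$ is a positive integer multiple of $\mathcal O$, and it vanishes identically on $\T$ for only finitely many $z$.

For the last $51$ models, $\eta\xi$ has infinite order as a birational map of the plane. So each of its non-trivial powers is the identity on $\T$ for only finitely many $z$. When $z$ is rational, $\eta\xi$ acts on $\T$ as the translation by a rational point of the Jacobian. If its order is finite, it is at most $12$ by \ref{P6}. This leaves finitely many $z$.
\end{proof}

\section{Escape probabilities (Problem \ref{B})}\label{sec:B}

\begin{proof}[Proof of Theorem \ref{escape}]
By Proposition~\ref{propA}, at an algebraic point of $\mathcal A$ the number $P$ is algebraic if and only if the value of $A$ is.

Suppose that $\eta\xi$ has finite order, and keep the notation of Section~\ref{sec:A}. Since $\Lambda_k\subset\Lambda^*$, property \ref{P1} gives $A=R+c'$ with $R\in{\bf F}$ and $c'\in{\bf C}$. The antisymmetry of $A$ yields $-2c'=R(\o)+R(\o_2-\o)$, and the right-hand side belongs to ${\bf F}$. So $c'\in\Qb$ and $A\in{\bf F}$. Hence $A$ is algebraic at every algebraic point of $\mathcal A$.

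Suppose that $\eta\xi$ has infinite order. Enlarge ${\bf K}$ so that $\T$ and its origin are defined over it. The group $\T({\bf K})$ is finitely generated by \ref{P6}. So are its preimage in ${\bf C}$ and the image $\Gamma$ of that preimage in ${\bf C}/\Lambda^*$. By Lemma~\ref{schneider} and Proposition~\ref{rigid}, $A$ is algebraic at only finitely many points of $\Gamma$. The interval $\mathcal A$ has length $\o_3/2$, so it injects into ${\bf C}/\Lambda^*$. The theorem follows.
\end{proof}

In the second case, the orbit of any point of $\mathcal A$ is dense in $O$. So $\mathcal A$ has infinitely many points over ${\bf K}$ as soon as ${\bf K}$ contains $z$, the weights and the coordinates of one point of $\mathcal A$. In the Somos example one can take ${\bf K}={\bf Q}$.

\section{Conclusion}

\subsection*{Scope of the results}
For small steps, algebraic values at all algebraic points occur only through the mechanism at work in Gessel's model, namely a torsion translation with a vanishing orbit sum. Our method compares many values at once. It does not decide the nature of a value prescribed in advance, and in particular it does not settle $Q(0,0;z)$ or $Q(1,1;z)$ for a model with an infinite group.

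\subsection*{Open questions}
Is the exceptional set in Theorem~\ref{orbit} always finite? Is the exceptional set in Theorem~\ref{escape} finite over the whole of $\Qb$? We prove neither statement here.

\appendix
\section{Some arithmetic properties of elliptic functions}\label{app}

We use the following published results. The first two are classical; see \cite{Wal} for them and for a survey of \ref{P3} and \ref{P4}.

\begin{enumerate}[label={\rm(P\arabic*)},ref={\rm(P\arabic*)}]
\item\label{P1} Let $\wp$ belong to an algebraic lattice, and call $\o$ an algebraic point if $\wp(\o)\in\Qb\cup\{\infty\}$. Every commensurable lattice is algebraic and has the same algebraic points. Functions in $\Qb(\wp,\wp')$ have algebraic Laurent coefficients at algebraic points. An elliptic function whose poles are algebraic points is a ${\bf C}$-linear combination of elements of $\Qb(\wp,\wp')$. If its principal parts are also algebraic, it lies in $\Qb(\wp,\wp')+{\bf C}$.

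\item\label{P2} Let $\zeta$ belong to the lattice $\o_1{\bf Z}+\Omega{\bf Z}$, with quasi-periods $h_1,h_2$. Then $\o_1h_2-h_1\Omega=\pm2\pi i$. If the lattice is algebraic and $(\alpha,\beta)\in{\bf Q}^2\setminus{\bf Z}^2$, then $\zeta(\alpha\o_1+\beta\Omega)-\alpha h_1-\beta h_2$ is algebraic.

\item\label{P3} (Schneider \cite{Sch}.) Let $\wp,\wp^*$ belong to algebraic lattices that are not commensurable, so that $\wp$ and $\wp^*$ are algebraically independent. If $\o$ is a pole of neither, then $\wp(\o)$ or $\wp^*(\o)$ is transcendental. Also, $\o/\pi$ is transcendental for every non-zero element $\o$ of an algebraic lattice.

\item\label{P4} (Barr\'e-Sirieix, Diaz, Gramain and Philibert \cite{BDGP}.) If $\operatorname{Im}\tau>0$ and $e^{2\pi i\tau}$ is algebraic, then the modular invariant $j(\tau)$ is transcendental.

\item\label{P5} (Lang and N\'eron; see \cite[Ch.~6]{Lang}.) Let $L$ be a finitely generated transcendental extension of $\Qb$, and let $E$ be an elliptic curve over $L$. Let $\tau:B\to E$ be its $L/\Qb$-trace: either $B=0$, or $B$ is an elliptic curve over $\Qb$ and $\tau$ is an isogeny. Every subset of $E(L)$ of bounded height, relative to $L/\Qb$, lies in finitely many cosets of $\tau B(\Qb)$.

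\item\label{P6} The points of an elliptic curve over a number field form a finitely generated group (Mordell and Weil; see \cite[Ch.~6]{Lang}). A rational torsion point of an elliptic curve over ${\bf Q}$ has order at most $12$ (Mazur \cite{Maz}).
\end{enumerate}

\end{document}
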